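\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}

\title{Decomposing $\ell_p$ Metrics without Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipschitz decomposition is a basic way to cut a metric space into pieces of small diameter. Krauthgamer, Petruschka and Sapir used a double recursion of embeddings to show that $n$-point subsets of $\ell_p^d$, $p\ge2$, have decomposition parameter $O(p^4\sqrt{\min\{\log n,d\}})$. We give a short direct proof, which also replaces $p^4$ by $p$. Each point is approximated by a high-entropy convex combination of data points, and its cluster center is the average of $O(p)$ samples from this combination. The proof needs no Mazur map, no dimension reduction, and no earlier decomposition theorem. A separate variant of the argument gives the bound $O(\sqrt{p\log n})$, in which the exponent of $p$ is optimal.
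\end{abstract}

\section{Introduction}

Random partitions into clusters of small diameter underlie many constructions in algorithms and in metric geometry. Their optimal quality has long been known for general metrics~\cite{Bartal96} and for Euclidean ones~\cite{CCGGP98}. Finite subsets of $\ell_p$, $p>2$, were handled only recently~\cite{KP25,KPS25,NR26}. These works all move the problem to $\ell_2$ by Mazur maps, and their main effort goes into controlling the distortion of those maps.

We construct the partition inside $\ell_p$ itself. Each point $x$ receives a distribution over cluster centers that is concentrated near $x$ and changes slowly with $x$. All points then choose their centers using shared randomness. The distribution comes from minimizing a squared distance minus an entropy, and a three-line convexity argument shows that it changes slowly.

This approach gives (i) a simple proof of the main theorem of Krauthgamer, Petruschka and Sapir~\cite{KPS25}, with a better bound; and (ii) with some additional work, the optimal exponent of $p$. The proof of (i) is complete by the end of Section~\ref{sec:main}.

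\subsection{Lipschitz Decomposition}

\begin{definition}[Lipschitz decomposition~\cite{Bartal96}]
A \emph{$(\beta,\Delta)$-Lipschitz decomposition} of a finite metric space $(\M,d_\M)$ is a random partition $P$ of $\M$ whose clusters always have diameter at most $\Delta$, and such that
\[
\forall x,y\in\M,\qquad \Pr[P(x)\ne P(y)]\le \beta\,\frac{d_\M(x,y)}{\Delta}.
\]
Here $P(x)$ is the cluster of $x$.
\end{definition}

The next theorem is proved in Section~\ref{sec:main}. With $p^4$ in place of $p$, it is \cite[Theorem~1.2]{KPS25}. All implicit constants in this paper are absolute.

\begin{theorem}\label{thm:main}
For all $p\in[2,\infty)$, $d\ge1$ and $\Delta>0$, every $n$-point set $\C\subset\ell_p^d$ admits an $(O(p\sqrt{\min\{\log n,d\}}),\Delta)$-Lipschitz decomposition.
\end{theorem}

Write $\beta^*(\M)$ for the infimum of those $\beta$ that can be achieved for all finite subsets of $\M$ and all $\Delta>0$. Define $\beta_n^*(\M)$ in the same way for subsets of size at most $n$. As in~\cite{KPS25}, the theorem has the following consequences.

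\begin{corollary}
For $p\in[2,\infty)$ we have $\beta_n^*(\ell_p)=O(p\sqrt{\log n})$. For $p\in[2,\infty]$ and $d\ge2$ we have $\beta^*(\ell_p^d)=O(\min\{p,\log d\}\sqrt d)$.
\end{corollary}

\begin{proof}
A finite subset of $\ell_p$ is isometric to a subset of some $\ell_p^d$~\cite{Ball90}, which gives the first bound. For the second, if $p$ exceeds $q=\max\{2,\ln d\}$, apply the theorem to the $\ell_q$ norm, which is within factor $e$ of the $\ell_p$ norm on $\R^d$.
\end{proof}

Table~\ref{tab} lists the earlier bounds. Krauthgamer and Petruschka~\cite{KP25} refine a coarse partition by mapping each cluster into $\ell_2$. The proof in~\cite{KPS25} iterates such a refinement towards a fixed point, inside a second recursion through $\ell_{p/2},\ell_{p/4},\ldots,\ell_2$. The best previous bound that we know of is due to Naor and Ren~\cite{NR26}, who combine an induction on scales with a new property of the Mazur map. All three proofs end by invoking the Euclidean case, which rests on the ball partitioning of~\cite{CCGGP98} and the Johnson--Lindenstrauss lemma~\cite{JL84}.

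From these works we keep the idea of refining a partition from large scales to small ones, in a form closest to~\cite{NR26}. Our refinement step is different. Its inputs are two textbook inequalities, the smoothness of $\ell_p$ and Pinsker's inequality. It treats every $p\ge2$ alike, so the Euclidean case is proved along the way. It also gives the bounds in $n$ and in $d$ together, because both parameters enter only through the size of a net.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Bound on $\beta_n^*(\ell_p)$ & Method & Reference\\
\midrule
$O(\log^{1-1/p}n)$ & Mazur maps, applied once & \cite{KP25}\\
$O(p^4\sqrt{\log n})$ & Mazur maps, double recursion & \cite{KPS25}\\
$O(p^2\sqrt{\log n})$ & Mazur maps, induction on scales & \cite{NR26}\\
\midrule
$O(p\sqrt{\log n})$ & entropy, average of $O(p)$ samples & Theorem~\ref{thm:main}\\
$O(\sqrt{p\log n})$ & entropy, median of three samples & Theorem~\ref{thm:opt}\\
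\bottomrule
\end{tabular}
\caption{Lipschitz decompositions of $n$-point subsets of $\ell_p$, $p>2$.}
\label{tab}
\end{table}

The individual tools we use are known. Convex combinations of maximum entropy appear in numerical analysis~\cite{Sukumar04,AO06}. Stabilizing an optimizer by an entropy term is standard in online learning, and is used for Lipschitz algorithms in~\cite{KY23}. Replacing a convex combination by an average of samples is Maurey's empirical method~\cite{Pisier81}. The rounding step is correlated sampling~\cite{KT02,Holenstein09}. Our contribution is to show that together they yield the decomposition.

\subsection{Optimal Dependence on $p$}

In Section~\ref{sec:opt} we change the objective and replace averages by medians, to obtain the following.

\begin{theorem}\label{thm:opt}
For all $p\in[2,\infty)$, $d\ge1$ and $\Delta>0$, every $n$-point set $\C\subset\ell_p^d$ admits an $(O(\sqrt{p\log n}),\Delta)$-Lipschitz decomposition.
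\end{theorem}

Together with Naor's bound $\beta^*(\ell_p^d)=O(\sqrt{pd})$~\cite{Naor17}, this lowers the factor $p$ in Theorem~\ref{thm:main} to $\sqrt p$. As observed in~\cite{KPS25}, a factor $o(\sqrt p)$ is impossible. Indeed, $\ell_{\ln n}^n$ contains all $n$-point metrics up to constant distortion, and some of them require $\beta=\Omega(\log n)$~\cite{Bartal96}.

\section{Preliminaries}\label{sec:prelim}

From now on $2\le p<\infty$, and $\|\cdot\|$ and $\dist$ refer to the $\ell_p$ norm. The first inequality we need is the smoothness of this norm (see, e.g.,~\cite{BCL94}):\footnote{Here is a proof. If $u,v$ are linearly dependent, the left side equals $\|u\|^2+\|v\|^2$. Otherwise $\phi(t)=\|u+tv\|^2$ is twice continuously differentiable. Put $w=u+tv$. Dropping a nonpositive term and applying H\"older's inequality gives $\phi''(t)\le 2(p-1)\|w\|^{2-p}\sum_i|w_i|^{p-2}v_i^2\le2(p-1)\|v\|^2$. Finally, $\frac12(\phi(1)+\phi(-1))\le\phi(0)+\frac12\sup\phi''$.}
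\begin{equation}\label{eq:smooth}
\forall u,v\in\R^d,\qquad \tfrac12\big(\|u+v\|^2+\|u-v\|^2\big)\le\|u\|^2+(p-1)\|v\|^2 .
\end{equation}

For distributions $\mu,\nu$ on a finite set $N\subset\R^d$, we denote the barycenter, the entropy and the relative entropy by
\[
b(\mu)=\sum_z\mu(z)z,\qquad H(\mu)=-\sum_z\mu(z)\ln\mu(z),\qquad \KL(\mu,\nu)=\sum_z\mu(z)\ln\frac{\mu(z)}{\nu(z)} .
\]
Recall that $0\le H(\mu)\le\ln|N|$. The second inequality we need is Pinsker's, $\|\mu-\nu\|_1^2\le2\KL(\mu,\nu)$ (see, e.g.,~\cite{CT06}). Relative entropy is additive over independent samples, and applying a function cannot increase the $\ell_1$ distance between distributions. Hence, if $\pi$ and $\pi'$ are the laws of one fixed function of $k$ independent samples from $\mu$ and from $\nu$, respectively, then
\begin{equation}\label{eq:pinsker}
\|\pi-\pi'\|_1\le\sqrt{2k\KL(\mu,\nu)} .
\end{equation}

\section{Lipschitz Decomposition via Averages}\label{sec:main}

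The proof of Theorem~\ref{thm:main} has three steps. We first show how to turn distributions over centers into a partition. We then construct such distributions for a set of diameter $2\Delta$, and so split it into clusters of diameter $\Delta$. Finally, we halve the diameter repeatedly, and the separation probabilities form a geometric series.

The first step is correlated sampling~\cite{KT02,Holenstein09}, with a cutoff that excludes distant centers.

\begin{lemma}\label{lem:round}
Let $S\subset\ell_p^d$ be finite and let $r>0$. Suppose that each $x\in S$ has a finitely supported distribution $\pi_x$ on $\R^d$ with $\E_{w\sim\pi_x}\|x-w\|\le r$. Then there is a random partition $P$ of $S$ into clusters of diameter at most $4r$, such that
\[
\forall x,y\in S,\qquad\Pr[P(x)\ne P(y)]\le2\|\pi_x-\pi_y\|_1+\frac{\|x-y\|}{r}.
\]
\end{lemma}

\begin{proof}
Let $W$ be the union of the supports, and set $f_x(w)=\pi_x(w)\max\{0,1-\frac{\|x-w\|}{2r}\}$ for $w\in W$. The hypothesis and the triangle inequality give, respectively,
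\[
\sum_wf_x(w)\ge\frac12
\qquad\text{and}\qquad
\sum_w|f_x(w)-f_y(w)|\le\|\pi_x-\pi_y\|_1+\frac{\|x-y\|}{2r}.
\]
Draw an infinite sequence of independent uniform pairs $(w,t)\in W\times[0,1]$. Say that $x$ \emph{accepts} $(w,t)$ if $t<f_x(w)$. Assign $x$ to the center $w$ of the first pair it accepts, which exists almost surely, and group the points by their centers. Every point is within $2r$ of its center, so the clusters have diameter at most $4r$.

Consider the first pair accepted by at least one of $x,y$. The two points can be separated only if exactly one of them accepts this pair, which has probability
\[
\frac{\sum_w|f_x(w)-f_y(w)|}{\sum_w\max\{f_x(w),f_y(w)\}}\le2\|\pi_x-\pi_y\|_1+\frac{\|x-y\|}{r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:halve}
Let $n\ge2$, $\Delta>0$ and $L=\min\{\ln n,4d\}$. Every set $S\subset\ell_p^d$ with at most $n$ points and diameter at most $2\Delta$ admits an $(O(p\sqrt L),\Delta)$-Lipschitz decomposition.
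\end{lemma}

The factor $p$ arises from two uses of~\eqref{eq:smooth}, each costing $\sqrt p$. One bounds the number of samples, and the other bounds how fast the distributions change.

\begin{proof}
Rescale so that $\Delta=12$, and thus $\diam(S)\le24$. Let $N$ be a maximal subset of $S$ with pairwise distances greater than $1$. Every point of $S$ is within distance $1$ of $N$. The balls of radius $\frac12$ around the points of $N$ are disjoint and lie in one ball of radius $\frac{49}2$. Hence $|N|\le\min\{n,49^d\}$, and so $\ln|N|\le L$.

For each $x\in S$, construct $\pi_x$ in two steps.
\begin{enumerate}
\item Among all distributions $\mu$ on $N$, let $\mu_x$ minimize the continuous function
\[
F(x,\mu)=L\,\|x-b(\mu)\|^2-H(\mu).
\]
\item Let $\pi_x$ be the law of the average $w$ of $k=\lceil24^2(p-1)\rceil$ independent samples $z_1,\ldots,z_k$ from $\mu_x$.
\end{enumerate}

\emph{The center is close to $x$.}
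Comparing $\mu_x$ with the point mass at a nearest point of $N$ gives $F(x,\mu_x)\le L$. Since $H(\mu_x)\le L$, it follows that $\|x-b(\mu_x)\|^2\le2$.

Let $z_1',\ldots,z_k'$ be an independent copy of the samples. The vectors $z_j-z_j'$ are independent, symmetric, and of norm at most $24$. By~\eqref{eq:smooth}, adding each of them to the sum of the previous ones increases the expected squared norm by at most $24^2(p-1)$. Thus, by Jensen's inequality,
\[
\E\|w-b(\mu_x)\|^2\le\frac1{k^2}\,\E\Big\|\sum_{j=1}^k(z_j-z_j')\Big\|^2\le\frac{24^2(p-1)}k\le1 .
\]
Altogether, $\E\|x-w\|\le\sqrt2+1\le3$.

\medskip
\emph{The distribution changes slowly.}
Fix $x,y\in S$, and put $m=\frac12(x+y)$ and $\nu=\frac12(\mu_x+\mu_y)$. Let
\[
\delta=\KL(\mu_x,\nu)+\KL(\mu_y,\nu)=2H(\nu)-H(\mu_x)-H(\mu_y).
\]
The vector $m-b(\nu)$ is the midpoint of $x-b(\mu_x)$ and $y-b(\mu_y)$. Therefore
\begin{align*}
2F(m,\nu)+\delta
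&\le F(x,\mu_x)+F(y,\mu_y) &&\text{by convexity of $\|\cdot\|^2$,}\\
&\le F(x,\nu)+F(y,\nu) &&\text{by minimality of $\mu_x,\mu_y$,}\\
&\le 2F(m,\nu)+\tfrac12(p-1)L\|x-y\|^2 &&\text{by~\eqref{eq:smooth},}
\end{align*}
where~\eqref{eq:smooth} is applied with $u=m-b(\nu)$ and $v=\frac12(x-y)$. So $\delta\le\frac12pL\|x-y\|^2$. Now use~\eqref{eq:pinsker} to compare each of $\pi_x,\pi_y$ with the law of the average of $k$ samples from $\nu$:
\[
\|\pi_x-\pi_y\|_1\le\sqrt{2k\KL(\mu_x,\nu)}+\sqrt{2k\KL(\mu_y,\nu)}\le2\sqrt{k\delta}\le O(p\sqrt L)\,\|x-y\|.
\]

Lemma~\ref{lem:round} with $r=3$ gives clusters of diameter at most $12=\Delta$. Since $p\sqrt L\ge1$, it separates $x,y$ with probability $O(p\sqrt L)\,\|x-y\|/\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial, so let $n\ge2$, and let $\beta=O(p\sqrt{\min\{\log n,d\}})$ be the bound of Lemma~\ref{lem:halve}. Choose an integer $J\ge1$ with $\diam(\C)\le2^J\Delta$, and start with the single cluster $\C$. For $j=J-1,\ldots,0$, use Lemma~\ref{lem:halve} to split each current cluster into clusters of diameter at most $2^j\Delta$. The final clusters have diameter at most $\Delta$.

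Conditioned on any outcome of the earlier rounds that keeps $x,y$ together, round $j$ separates them with probability at most $\beta\|x-y\|/(2^j\Delta)$. Summing over $j\ge0$ gives at most $2\beta\|x-y\|/\Delta$.
\end{proof}

\begin{remark}\label{rem:general}
The proof applies to every normed space that satisfies~\eqref{eq:smooth}, such as the Schatten class $S_p$~\cite{BCL94}. Moreover, if $\C$ has doubling constant $K\ge2$, then $|N|\le K^6$. Taking $L=6\ln K$ gives parameter $O(p\sqrt{\log K})$. For finite sets, this improves the bound $O(p^2\sqrt{\log p}\sqrt{\log K})$ of~\cite{NR26}.
\end{remark}

\section{Optimal Dependence on $p$ via Medians}\label{sec:opt}

To prove Theorem~\ref{thm:opt} we make two changes. First, we use an objective for which three samples suffice to locate $x$, whatever the diameter of $\C$. Second, we choose the weight in the objective at random, much like the random radius of~\cite{CKR04}. This saves a factor $\sqrt p$.

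For $p\le3$ the theorem follows from Theorem~\ref{thm:main}. For $p\ge\ln n$ it follows because every $n$-point metric admits an $(O(\log n),\Delta)$-Lipschitz decomposition~\cite{Bartal96}. We therefore assume that $3<p<\ln n$.

A \emph{halfspace in direction $i$} is a set $A=\{z\in\R^d:\sigma z_i\ge t\}$, with $\sigma\in\{\pm1\}$ and $t\in\R$. We integrate over halfspaces by summing over $i,\sigma$ and integrating over $t$. Since $\dist(x,A)=\max\{0,t-\sigma x_i\}$, for every box $B=B_1\times\cdots\times B_d$ of compact intervals and every $q>1$,
\begin{equation}\label{eq:box}
\int_{A\supseteq B\text{ in direction }i}\dist(x,A)^{q-1}\,dA=\frac1q\dist(x_i,B_i)^q .
\end{equation}
Put $a_x(A)=\sqrt p\,\dist(x,A)^{(p-1)/2}$, so that $\int_{A\supseteq B}a_x^2\,dA=\dist(x,B)^p$. Let $B(z,z')$ be the smallest box containing $z$ and $z'$. A halfspace contains this box exactly when it contains both points. For a distribution $\mu$ on $\C$, with independent samples $z,z'$, define
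\[
G_x(\mu)=\E\dist(x,B(z,z'))^p=\int a_x^2\,\mu(A)^2\,dA .
\]
Let $w$ be the coordinatewise median of three independent samples from $\mu$. A halfspace that contains $w$ contains at least two of the samples. Applying~\eqref{eq:box} to the box $\{w\}$, we get
\begin{equation}\label{eq:median}
\E\|x-w\|^p=\int a_x^2\,\Pr[w\in A]\,dA\le3G_x(\mu).
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\lambda>0$ and $\|x-y\|\le1/p$. Suppose that $\mu$ minimizes $\lambda G_x-H$ and $\nu$ minimizes $\lambda G_y-H$, among distributions on $\C$. Then
\[
\KL(\mu,\nu)\le2p^2\|x-y\|^2\cdot\lambda\big(2+G_x(\mu)+G_y(\nu)\big).
\]
\end{lemma}

\begin{proof}
Both minimizers have full support, because $G_x,G_y$ are quadratic forms and $-t\ln t$ has infinite slope at $0$. So each objective has zero derivative, at its minimizer, in the direction $\mu-\nu$. Subtracting these two equations gives
\begin{align}
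\KL(\mu,\nu)+\KL(\nu,\mu)
&=-2\lambda\int\big(a_x^2\mu(A)-a_y^2\nu(A)\big)\big(\mu(A)-\nu(A)\big)\,dA\notag\\
&=2\lambda\int\Big[(a_x-a_y)^2\mu(A)\nu(A)-\big(a_x\mu(A)-a_y\nu(A)\big)^2\Big]dA\notag\\
&\le\lambda\int(a_x-a_y)^2\big(\mu(A)^2+\nu(A)^2\big)\,dA.\label{eq:kl}
\end{align}
Write $h=y-x$. For $A$ in direction $i$, differentiating along the segment from $x$ to $y$ and using Cauchy--Schwarz gives
\[
\big(a_x(A)-a_y(A)\big)^2\le\frac{p(p-1)^2}4\,h_i^2\int_0^1\dist(x+sh,A)^{p-3}\,ds .
\]
Fix a box $B$ and let $\rho=\dist(x,B)$. By~\eqref{eq:box} with $q=p-2$, and then by H\"older's inequality and $p>3$,
\begin{align*}
\int_{A\supseteq B}(a_x-a_y)^2\,dA
&\le\frac{p(p-1)^2}{4(p-2)}\int_0^1\sum_ih_i^2\dist(x_i+sh_i,B_i)^{p-2}\,ds\\
&\le\frac{p^2}2\|h\|^2\Big(\rho+\frac1p\Big)^{p-2}
\le2p^2\|h\|^2(1+\rho^p).
\end{align*}
The last step uses $\rho+\frac1p\le(1+\frac1p)\max\{1,\rho\}$ and $(1+\frac1p)^p\le4$. Averaging over $B=B(z,z')$, with $z,z'$ drawn independently from $\mu$, yields
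\[
\int(a_x-a_y)^2\mu(A)^2\,dA\le2p^2\|h\|^2\big(1+G_x(\mu)\big).
\]
The symmetric bound holds for $\nu$ and $G_y(\nu)$. Substitute both into~\eqref{eq:kl}, and use $\KL(\nu,\mu)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Rescale so that $\Delta=24$. Let $M=(\ln n)/p$ and $\Lambda=\{2^{-j}M:j=0,\ldots,\lfloor p\rfloor\}$. For $x\in\C$ and $\lambda>0$, let $\mu_x^\lambda$ minimize $\lambda G_x-H$, and let $V_x(\lambda)$ be the minimum value. The point mass at $x$ has value $0$, so $-\ln n\le V_x(\lambda)\le0$. Evaluating the objective for $\lambda/2$ at $\mu_x^\lambda$ shows that
\[
\tfrac\lambda2\,G_x(\mu_x^\lambda)\le V_x(\lambda)-V_x(\lambda/2).
\]
The right side telescopes over $\Lambda$, hence
\begin{equation}\label{eq:telescope}
\sum_{\lambda\in\Lambda}\lambda\,G_x(\mu_x^\lambda)\le2\ln n .
\end{equation}

Draw one uniformly random $\lambda\in\Lambda$, shared by all points. Let $\pi_x$ be the law of the coordinatewise median of three independent samples from $\mu_x^\lambda$. Since $\lambda\ge2^{-p}M$, inequality~\eqref{eq:telescope} gives $G_x(\mu_x^\lambda)\le2p\,2^p$. By~\eqref{eq:median}, we get $\E_{w\sim\pi_x}\|x-w\|\le2(6p)^{1/p}\le6$. For every value of $\lambda$, Lemma~\ref{lem:round} with $r=6$ thus gives a random partition $P$ into clusters of diameter at most $24=\Delta$.

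Suppose that $\|x-y\|\le1/p$. Since $|\Lambda|\ge p$, inequality~\eqref{eq:telescope} gives $\E_\lambda[\lambda G_x(\mu_x^\lambda)]\le2M$, and likewise for $y$. Also $\lambda\le M$. By~\eqref{eq:pinsker} with $k=3$ and Lemma~\ref{lem:stable},
\[
\E_\lambda\|\pi_x-\pi_y\|_1^2\le6\cdot2p^2\|x-y\|^2\cdot6M=72\,p\ln n\,\|x-y\|^2 .
\]
Lemma~\ref{lem:round} and Jensen's inequality now give $\Pr[P(x)\ne P(y)]\le18\sqrt{p\ln n}\,\|x-y\|$. If instead $\|x-y\|>1/p$, the same bound holds because its right side exceeds $1$.
\end{proof}

\section{Future Directions}

\subparagraph*{Smooth Norms.}
The proof of Theorem~\ref{thm:opt} relies on coordinates, whereas that of Theorem~\ref{thm:main} does not. Does the bound $O(\sqrt{p\log n})$ hold for $S_p$, or for every norm satisfying~\eqref{eq:smooth}?

\subparagraph*{Lipschitz Extension.}
Naor and Ren~\cite{NR26} also partition neighborhoods of $n$-point sets. They deduce that Lipschitz maps from such sets into Banach spaces extend to all of $L_p$ with loss $O(p^2\sqrt{\log n})$. We have treated only finite sets. Can the present approach reduce this loss to $O(\sqrt{p\log n})$?

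\subparagraph*{Running Time.}
Each $\mu_x$ solves a convex program, but in Section~\ref{sec:main} the rounding may range over $n^{O(p)}$ centers. How quickly can a partition of the same quality be sampled?

\end{document}
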